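# Cosserat equilibria with two-dimensional and with prescribed singular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite-energy weak solutions of the full geometrically nonlinear Cosserat system whose singular sets have arbitrarily large area. The material constants are arbitrary. The boundary values are fixed, explicit and as close to the identity as we wish. For equal moduli, the same boundary values admit a solution whose singular set is exactly a disc. They also admit solutions whose singular set is exactly a prescribed compact subset of a segment, subject only to a parity condition for finite sets. Previous constructions gave finitely many singular points.

## 1. Introduction

Let $\Omega$ be the open unit ball of $\mathbb R^3$. For $(\varphi,R)\in H^1(\Omega,\mathbb R^3\times SO(3))$ the Cosserat energy is
$$\mathcal J(\varphi,R)=\int_\Omega |P(R^TD\varphi-I_3)|^2+\lambda|DR|^2\,dx,$$
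where
$$PA=\sqrt{\mu_1}\operatorname{dev}\operatorname{sym}A+\sqrt{\mu_c}\operatorname{skew}A+\tfrac{\sqrt{\mu_2}}3(\operatorname{tr}A)I_3$$
and $\lambda,\mu_1,\mu_c,\mu_2>0$. We speak of *equal moduli* if $\mu_1=\mu_c=\mu_2$.

A *weak solution* is a critical point under the variations $(\varphi+t\xi,Re^{t\Xi})$, where $\xi\in H^1_0$ and $\Xi\in H^1_0\cap L^\infty$ is skew. The *singular set* $\operatorname{Sing}u$ is the complement in $\Omega$ of the largest open set on which $u$ is smooth. For our solutions it is exactly the set where $R$ is discontinuous (Lemma 1).

### Known results

* Gastel [5] proved that minimizers have a discrete singular set, which is empty for equal moduli. He also found a weak solution with one singular point.
* Li and Wang [9] proved, for equal moduli, that *stationary* weak solutions have $\mathcal H^1$-null singular sets.
* Hüsken [8] asked how large the singular set of a weak solution can be. Let $\mathcal S\subset SO(3)$ be the set of rotations by $180^\circ$. For equal moduli and each $N$, she constructed smooth degree-zero boundary values, depending on $N$, for which every minimizer among $\mathcal S$-valued maps has at least $N$ singular points. To my knowledge this is the strongest previous result on her question.

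For harmonic maps into $S^2$, Hardt, Lin and Poon [6] prescribed point singularities on an axis. Rivière obtained a line of singularities [10] and then everywhere discontinuous maps [11]. These results do not transfer directly, because $\pi_2(SO(3))=0$ and the coupling to $\varphi$ does not preserve $\mathcal S$.

Indeed, contrary to a remark in the introduction of the arXiv version of [8], an $\mathcal S$-valued minimizer need not be a weak solution. Write $[v]$ for the matrix of $y\mapsto v\times y$, and take
$$P=\mathrm{id},\qquad R\equiv R_0=\operatorname{diag}(-1,-1,1),\qquad \varphi=(R_0+t[e_3])x,\quad t\ne0.$$
For symmetric $R$ we have $|D\varphi-R|^2\ge|\operatorname{skew}D\varphi|^2$. By Jensen's inequality, this pair therefore minimizes among $\mathcal S$-valued maps. However, $\frac d{ds}\big|_{s=0}|D\varphi-R_0e^{s[e_3]}|^2=4t\neq0$. All solutions below solve the full system.

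### New results

Use cylindrical coordinates $(r,\theta,x_3)$ and prescribe on $\partial\Omega$
$$\varphi=x+\tau(\gamma x_3^2-r^2)e_3,\qquad R=\exp(\tau[e_3\times x]),\qquad \gamma=\frac{3\mu_1}{2\mu_1+\mu_2}.\tag{B}$$
Fix any sufficiently small $\tau>0$. Then $\mathcal J$ has a unique minimizer $u_*$ with these boundary values, and it is smooth (Lemma 2).

Let $\Sigma_N$ be the union of the $N$ discs cut from $\Omega$ by the planes through the $x_3$-axis at the angles $\theta=j\pi/N$. In particular, $\Sigma_1=\Omega\cap\{x_2=0\}$.

**Theorem A (arbitrary moduli).** *For every $N\ge1$ and $\varepsilon>0$ there is a weak solution $u$ with boundary values (B) such that*
$$\|u-u_*\|_{H^1}<\varepsilon,\qquad \mathcal H^2(\Sigma_N\setminus\operatorname{Sing}u)<\varepsilon .$$
*In particular, $\mathcal H^2(\operatorname{Sing}u)>N\pi-\varepsilon$.*

**Theorem B (equal moduli).** *There are weak solutions $u$ with boundary values (B), arbitrarily close to $u_*$ in $H^1$, such that $\operatorname{Sing}u=\Sigma_1$.*

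**Theorem C (equal moduli).** *There is $\delta>0$ with the following property. Let $K\subset[-\delta,\delta]$ be compact, and either infinite or of even cardinality. Then some weak solution $u$ with boundary values (B) has $\operatorname{Sing}u=\{(0,0)\}\times K$.*

Theorem A is a special case of Theorem 8, which allows other domains, boundary values and reflection groups. For the solutions in Theorem C, the pair $(R_0\varphi,R_0R)$ is an $\mathcal S$-valued weak solution with degree-zero boundary values. So in the setting of [8], one boundary datum gives exactly $N$ singular points at prescribed places for every even $N$, as well as Cantor sets and intervals. We do not decide whether a solution can be singular in all of $\Omega$.

The proofs use mirror symmetry, which is compatible with the full system and gives singularities on a mirror an integer degree. We combine this with the relaxed energy of Bethuel, Brezis and Coron [1] and a strict dipole inequality of the kind used in [2, 6, 11]. A Baire category argument replaces Rivière's induction. Symmetry and prescribed degrees are combined for a different purpose in [13]. We use standard linear elliptic theory [4] freely.

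## 2. Preliminaries

Write $R=R(q)$ for a unit quaternion $q=(q_0,\mathbf q)\in S^3$, so that $(\cos\psi,\sin\psi\,e)$ represents the rotation by $2\psi$ about $e$. Then $|DR|^2=8|\nabla q|^2$. We work with $u=(\varphi,q)\in H^1(\Omega,\mathbb R^3\times S^3)$ and
$$J(u)=\frac{\mathcal J}{8\lambda}=\int_\Omega W(D\varphi,q)+|\nabla q|^2,\qquad W(F,q)=\frac{|P(R(q)^TF-I_3)|^2}{8\lambda}.$$
The Euler–Lagrange equations are
$$\operatorname{div}\big(RP^2(R^TD\varphi-I_3)\big)=0,\qquad \mathcal N(u):=-\Delta q-|\nabla q|^2q-f=0.\tag{1}$$
Here $f$ is $-\frac12$ times the gradient of $W(D\varphi,\cdot)$ on $S^3$, so $|f|\le C(1+|D\varphi|^2)$. For equal moduli, the first equation is $\Delta\varphi=\operatorname{div}R$ and $f$ is linear in $D\varphi$.

By approximation, the second equation can be tested with $H_0^1\cap L^\infty$. Hence solutions of (1) give weak solutions in the sense above.

**Lemma 1.** *Let $u$ solve (1).*

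*(a) If on a ball $D\varphi\in L^8$ and $q\cdot e\ge c>0$ for a fixed $e\in S^3$, then $u$ is smooth there.*

*(b) If $R$ is continuous at $x_0$, after modification on a null set, then $u$ is smooth near $x_0$.*

*Proof.* (a) This is a variant of the hemisphere regularity in [7]. Put $y=q\cdot e$ and $v=q/y$. Then
$$\operatorname{div}(y^2\nabla v)=(f\cdot e)q-yf\in L^4 .$$
By the De Giorgi–Nash theorem, each component of $v$ is Hölder continuous. Hence so is $q=v/|v|$. Schauder theory for this equation and the first equation of (1) gives $v,\varphi\in C^{1,\alpha}$. Bootstrapping gives smoothness.

(b) On a small ball around $x_0$, the map $q$ stays close to $\{e,-e\}$ for some $e$. Since $q\cdot e\in H^1$, only one sign occurs. The coefficients of the first equation of (1) are uniformly close to a constant positive definite tensor. The interior $L^p$ estimate for small perturbations of constant-coefficient systems gives $D\varphi\in L^8$ near $x_0$. Now apply (a). ∎

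An element $g\in O(3)$ acts by
$$(g\cdot u)(gx)=\big(g\varphi(x),\,q_0(x),\,(\det g)\,g\mathbf q(x)\big).$$
This conjugates both $D\varphi$ and $R$ by $g$, and so preserves $J$. We call $u$ *$G$-symmetric* if it is fixed by the subgroup $G$.

Let $O(2)$ denote the stabilizer of $e_3$, and let $\sigma\in O(2)$ be the reflection in $\{x_2=0\}$. For $\sigma$-symmetric maps, $q_1$ is odd in $x_2$. We lift (B) to $q=(\cos\frac{\tau r}2,\sin\frac{\tau r}2\,e_\theta)$.

**Lemma 2.** *For small $\tau>0$, the minimizer $u_*$ with boundary values (B) is unique, $O(2)$-symmetric and smooth on $\overline\Omega$. It satisfies $q_{*0}>0$, and $-q_{*1}\ge\tau x_2/4$ for $x_2\geq0$.*

*Proof.* Use the unknowns $v=\varphi-x$ and $\mathbf q$. The linearization of (1) at $(0,0)$ is the Euler–Lagrange system of
$$\int(8\lambda)^{-1}|P(Dv-2[\mathbf q])|^2+|\nabla\mathbf q|^2 .$$
This form is coercive on $H_0^1$ by Poincaré's inequality. The pair
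$$v=(\gamma x_3^2-r^2)e_3,\qquad \mathbf q=\tfrac12e_3\times x$$
solves the linearized system, because $\operatorname{skew}Dv=2[\mathbf q]$ and
$$\operatorname{div}P^2\operatorname{sym}Dv=\big(\mu_1(2\gamma-2)+\tfrac23\gamma(\mu_2-\mu_1)\big)e_3=0 .$$
The implicit function theorem gives a solution $u_*$ of (1) and (B) whose unknowns equal $\tau$ times this pair, up to $O(\tau^2)$ in $C^{2,\alpha}$. It is smooth, and it is symmetric by local uniqueness. The inequalities follow because $q_{*1}$ is odd in $x_2$.

For a competitor $(\varphi,R)$ put
$$H=D(\varphi-\varphi_*),\quad S=R-R_*,\quad Y=R^TH+S^TD\varphi_*,\quad E=R_*^TD\varphi_*-I_3 .$$
Expanding the squares and using the first equation of (1) gives
$$\mathcal J(\varphi,R)-\mathcal J(\varphi_*,R_*)=\int|PY|^2+\lambda|DS|^2+2P^2E:S^TH+\Lambda:S,$$
where $\Lambda=2D\varphi_*(P^2E)^T-2\lambda\Delta R_*$. Both $E$ and $\Lambda$ are $O(\tau)$.

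The equation for $R_*$ says that $R_*^T\Lambda$ is symmetric. Also $\operatorname{sym}(R_*^TS)=-\frac12S^TS$. So the last two terms are bounded by $C\tau(|S|^2+|H|^2)$. The first two control $\|H\|_2^2+\|S\|_{H^1}^2$. This proves strict minimality. The $H^1$ lift of $R_*$ with the given trace is unique. ∎

We shall minimize in a class $\mathcal A$ of one of two kinds.

* **Setting I.** The moduli are arbitrary, $G\subset O(3)$ is a nontrivial finite reflection group, and $\Omega$ is any smooth bounded $G$-invariant domain. A $G$-symmetric map $u_*\in C^\infty(\overline\Omega)$ is given. The class $\mathcal A$ consists of the $G$-symmetric $H^1$ maps with the same trace. We assume that $u_*$ is the unique minimizer of $J$ in $\mathcal A$.
* **Setting II.** The moduli are equal, $\Omega$ and $u_*$ are as in Lemma 2, and $G=\{1,\sigma\}$ or $G=O(2)$. The class $\mathcal A$ consists of the $G$-symmetric $H^1$ maps with the trace of $u_*$ that satisfy $x_2q_1\le0$.

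In both settings $\mathcal A$ is weakly closed and $J$ is coercive. If $u_i\rightharpoonup u$, then $R_i^TD\varphi_i\rightharpoonup R^TD\varphi$ in $L^2$, so both terms of $J$ are weakly lower semicontinuous. Along a minimizing sequence each term must therefore converge. Weak convergence together with convergence of norms gives
$$u_i\in\mathcal A,\quad J(u_i)\to J(u_*)\quad\Longrightarrow\quad u_i\to u_*\text{ in }H^1.\tag{2}$$

Call $u\in\mathcal A$ an *$L^\infty$-local minimizer* if $J(u)\le J(u')$ for all $u'\in\mathcal A$ with $|q'-q|\le1$ a.e.

**Lemma 3.** *In Setting I, every $L^\infty$-local minimizer solves (1).*

*In Setting II there is $\varepsilon_0>0$ such that every $L^\infty$-local minimizer with $J(u)<J(u_*)+\varepsilon_0$ solves (1), has $D\varphi\in L^p$ for all $p<\infty$, and satisfies*
$$-q_1\ge\tau x_2/8\quad\text{in }\Omega^+=\Omega\cap\{x_2>0\}.\tag{3}$$

*Proof.* The first variation at a symmetric map takes the same value on a test field and on its $G$-average. Symmetric variations of $\varphi$ are always admissible, so the first equation of (1) holds.

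For $\xi\in C_c^\infty$, the variation $(q+t\xi)/|q+t\xi|$ has energy derivative $2\langle\mathcal N(u),\xi\rangle$ at $t=0$. In Setting I this variation is admissible for every symmetric $\xi$ and small $|t|$, which proves the claim.

In Setting II, take $\xi=(0,-\eta e_1)$ with $0\le\eta\in C_c^\infty(\Omega^+)$. Its average $\bar\xi$ satisfies $x_2\bar\xi_1\le0$. This is clear for $G=\{1,\sigma\}$. For $G=O(2)$, the average is a nonnegative multiple of $e_\theta$, since $e_\theta$ is symmetric and $-\eta e_1\cdot e_\theta\ge0$.

So the variation by $\bar\xi$ is admissible for small $t\ge0$. With $y=-q_1$ we obtain
$$-\Delta y\ge|\nabla q|^2y-f_1\ge \Phi:=\min\{|\nabla q|^2,\|\nabla q_*\|_\infty^2\}\,y-f_1\quad\text{in }\Omega^+ .$$
Let $o(1)$ refer to $\varepsilon_0\to0$. By (2) and the Calderón–Zygmund estimate,
$$\|D(\varphi-\varphi_*)\|_p\le C_p\|R-R_*\|_p=o(1)\qquad(2\le p<\infty).$$
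Hence $\|\Phi+\Delta y_*\|_{L^4(\Omega)}=o(1)$.

Solve $-\Delta\bar y=\Phi$ in $\Omega$ with $\bar y=y_*$ on $\partial\Omega$. Then $\bar y$ is odd in $x_2$ and $\|\bar y-y_*\|_{C^1}=o(1)$. For small $\varepsilon_0$, the maximum principle in $\Omega^+$ gives $y\ge\bar y\ge\tau x_2/8$.

Every smooth symmetric $\xi$ satisfies $|\xi_1|\le C|x_2|$. By (3), its variation is admissible for small $t$ of both signs. Thus $\mathcal N(u)=0$. ∎

## 3. A dipole in a mirror

Let $u$ be symmetric under the reflection in a plane $\Pi$ through the origin with unit normal $\nu$. Then $q_0$ and $\mathbf q\cdot\nu$ are even, while the two-component field $b=\mathbf q-(\mathbf q\cdot\nu)\nu$ is odd. Therefore
$$n=\big(\mathbf q\cdot\nu,\ \operatorname{sgn}(x\cdot\nu)\,|b|,\ q_0\big)\tag{4}$$
belongs to $H^1(\Omega,S^2)$, and
$$|\nabla q|^2=|\nabla n|^2+|\nabla b|^2-\big|\nabla|b|\big|^2.\tag{5}$$

**Lemma 4.** *Suppose $u$ is smooth near $x_0\in\Pi$ and $\beta=|\partial_\nu b(x_0)|>0$. Choose orthonormal coordinates with $x_0=0$ and $\nu=e_2$. For small $\ell>0$ there is a reflection-symmetric map $\tilde u=(\varphi,\tilde q)$, equal to $u$ outside $B_{2\ell}$, with these properties:*

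1. *$J(\tilde u)\le J(u)+16\pi\ell-c\ell^6$, where $c>0$.*
2. *Near $0$, the map $\tilde n$ is locally Lipschitz except at $\pm\ell e_3$. Its degrees at these points are $1$ and $-1$, in some order.*
3. *Off $\Pi$, the field $\tilde b$ is a nonnegative multiple of $b$.*

*The constant $c$ and the smallness threshold for $\ell$ are locally uniform in $x_0$.*

*Proof.* Near $0$ we have $b=x_2b'$ with $b'$ smooth, even and nonzero. So $n$ is smooth there, and $b=n_2\omega$ for a smooth even unit field $\omega$.

Apply a constant orthogonal transformation to $(n_1,n_3)$, to be undone at the end, so that $n(0)=e_3$ and $\partial_1n_1(0)\le0$. Put
$$z=x_1+ix_2,\qquad w=\frac{n_1+in_2}{1+n_3},\qquad a(w)=\frac4{(1+|w|^2)^2}.$$
Then $w(0)=0$ and $\operatorname{Re}w_{\bar z}(0)\le-\beta/4$. Moreover,
$$|\nabla n|^2=a(w)\big(|\partial_3w|^2+4|w_{\bar z}|^2\big)+2a(w)\big(|w_z|^2-|w_{\bar z}|^2\big).\tag{6}$$

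Let $\chi(|z|)$ be a smooth nonincreasing cutoff, equal to $1$ for $|z|\le\ell^2/2$ and to $0$ for $|z|\ge\ell^2$, with $|\chi'|\le C\ell^{-2}$. Define
$$h(x_3)=\ell^5(1-x_3^2/\ell^2)_+^2,\qquad p=-\frac{h\chi}z,\qquad\tilde w=w+p .$$
Let $\tilde n$ have stereographic coordinate $\tilde w$. Define $\tilde q$ by the first and third components of $\tilde n$ and by $\tilde b=\tilde n_2\omega$.

The reflection conjugates $p$, and $x_2\operatorname{Im}p\ge0$. Hence $\tilde q$ is symmetric, is related to $\tilde n$ by (4), and satisfies property 3.

The value $\tilde w=\infty$ is taken exactly on the segment $z=0$, $|x_3|<\ell$. Near each point of this segment, $1/\tilde w=z/(zw-h)$ is smooth, and it has a nondegenerate, positively oriented zero on each horizontal slice. This proves property 2. It also shows that the last term of (6), which is twice the Jacobian, gains exactly $8\pi$ on each slice $|x_3|<\ell$. Its total increase is $16\pi\ell$.

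For the other terms, note that
$$\int|p|\le C\ell^8,\qquad\int|\partial_3p|\le C\ell^7,\qquad h'^2\le16\ell^3h .$$
Since $a(\tilde w)\le C(1+|p|^2)^{-2}$, we also have
$$\int a(\tilde w)|\partial_3p|^2\le C\int (h'/h)^2|p|^{3/2}\le C\ell^{15/2}.$$
The function $a$ is bounded and Lipschitz. Hence the integral of $a(w)|\partial_3w|^2$ increases by at most $C\ell^7$.

Next, $p_{\bar z}=-h\chi'/(2|z|)$ is real and lies in $[0,C\ell]$. Its integral is $\pi\int h=\frac{16\pi}{15}\ell^6$. On its support $|\tilde w|\le C\ell$. For small $\ell$ it follows that
$$a(\tilde w)|\tilde w_{\bar z}|^2-a(w)|w_{\bar z}|^2\le C|p|+\big(8\operatorname{Re}w_{\bar z}(0)+C\ell\big)p_{\bar z}\le C|p|-\beta p_{\bar z}.$$

The remaining energy density is $W+n_2^2|\nabla\omega|^2$, and it changes by at most $C|p|$. Adding these estimates gives property 1. In particular $\tilde q\in H^1$. ∎

## 4. Singular mirrors

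In this section $G$ is finite, in either setting. For each mirror $\Pi$ of $G$, let $O_\Pi$ be the set of points of $\Omega$ strictly closer to $\Pi$ than to any other mirror. These open sets are disjoint, and their union $O$ has full measure. A point of $\Pi\cap O$ has stabilizer of order two.

For $u\in\mathcal A$, define $n$ on each $O_\Pi$ by (4). Following [3], put
$$\mathbf D(n)=(n\cdot\partial_2n\times\partial_3n,\ n\cdot\partial_3n\times\partial_1n,\ n\cdot\partial_1n\times\partial_2n),$$
$$T_u(\zeta)=\frac1{4\pi}\int_O\mathbf D(n)\cdot\nabla\zeta .$$
Here $\zeta$ ranges over the Lipschitz functions with compact support in $O$, normed by $\|\nabla\zeta\|_\infty$. Let $\mathcal T$ be the dual Banach space, so that $T_u\in\mathcal T$. We use two standard facts.

* If $n$ is continuous in an open set apart from finitely many points $a_j$ of degree $d_j$, then $\operatorname{div}\mathbf D(n)=4\pi\sum d_j\delta_{a_j}$ there [3, Appendix B].
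* For an $H^1$ map from a closed oriented surface to $S^2$, the integral of the Jacobian lies in $4\pi\mathbb Z$. This follows from the density of smooth maps [12, §4].

**Lemma 5.** *Let $u,u'\in\mathcal A$ and $S=T_u-T_{u'}$.*

*(a) If $|q-q'|\le1$ a.e., then $S=0$.*

*(b) $\|S\|=\sup\{S(\zeta):\ |\nabla\zeta|\le1,\ |\zeta|\le\|S\|\}$.*

*Proof.* By mollification, smooth test functions determine $S$ and its norm. Let $\zeta\in C_c^\infty(O)$ with $|\nabla\zeta|\le1$. For a.e. $t$, the set $\{\zeta=t\}$ is a closed surface on which $n$ and $n'$ are in $H^1$. Let $d(t)\in\mathbb Z$ be the difference of their degrees. By the coarea formula,
$$S(\Gamma\circ\zeta)=\int\Gamma'(t)\,d(t)\,dt$$
for every Lipschitz function $\Gamma$ with $\Gamma(0)=0$.

In case (a) we have $|n-n'|\le1$. The normalized linear homotopy is then continuous in $H^1$ on a.e. level surface, so $d=0$.

For (b), take $\Gamma'=\operatorname{sgn}d$. Then
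$$S(\zeta)\le\int|d|=S(\Gamma\circ\zeta)\le\|S\|.$$
Since $d$ is integer valued, $|\Gamma|\le|\{d\ne0\}|\le\int|d|\le\|S\|$. ∎

For $T\in\mathcal T$ define, in analogy with [1],
$$J_T(u)=J(u)+8\pi\|T_u-T\| .$$

**Lemma 6.** *$J_T$ is sequentially weakly lower semicontinuous on $\mathcal A$.*

*Proof.* It suffices to treat $J(u)+8\pi T_u(\zeta)$ for a fixed $\zeta$ with $|\nabla\zeta|\le1$. We split the energy by (5). The term $\int W$ is lower semicontinuous. So is
$$\int_O|\nabla b|^2-\big|\nabla|b|\big|^2=\sup_{s>0}\int_O\frac{|b\wedge\nabla b|^2}{|b|^2+s},$$
by convexity in $\nabla b$.

It remains to treat $\int_O|\nabla n|^2+2\mathbf D(n)\cdot\nabla\zeta$, for which we recall the argument of [1]. If $u_i\rightharpoonup u$, then $n_i\rightharpoonup n$. Expand the integrand using $\nabla n_i=\nabla n+\nabla(n_i-n)$. The terms linear in $\nabla(n_i-n)$ have integrals tending to zero. The quadratic terms have nonnegative sum, because $|n_i|=1$ and $|\nabla\zeta|\le1$. The remaining terms converge by dominated convergence. ∎

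Thus $J_T$ attains its minimum $m(T)$ on a nonempty set $M(T)\subset\mathcal A$. By Lemma 5(a), the elements of $M(T)$ are $L^\infty$-local minimizers.

**Proposition 7.** *For every $\varepsilon>0$ there is an $L^\infty$-local minimizer $u$ with $J(u)<J(u_*)+\varepsilon$ such that, for every mirror $\Pi$,*
$$\partial_\nu b=0\quad\text{on }(\Pi\cap O)\setminus\operatorname{Sing}u .\tag{7}$$

*Proof.* **Step 1: a Baire space.** The function $m$ is $8\pi$-Lipschitz. If $T_i\to T$ and $u_i\in M(T_i)$, then $(u_i)$ is a minimizing sequence for $J_T$. A subsequence therefore converges weakly to an element of $M(T)$. Consequently
$$m_0(T)=\min_{u\in M(T)}J(u)$$
is attained and is lower semicontinuous in $T$.

The function $m-m_0$ is nonnegative and upper semicontinuous. Its zero set is
$$\mathcal G=\{T\in\mathcal T:\ T_u=T\text{ for all }u\in M(T)\}.$$
So $\mathcal G$ is a $G_\delta$ subset of $\mathcal T$, and hence a Baire space. It contains $T_{u_*}$. More generally,
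$$v\in M(T),\quad J(v)=m_0(T)\quad\Longrightarrow\quad T_v\in\mathcal G.\tag{8}$$
To see this, let $v'\in M(T_v)$. Then
$$J_T(v')\le J_{T_v}(v')+8\pi\|T_v-T\|\le J(v)+8\pi\|T_v-T\|=m(T).$$
So $v'\in M(T)$, and hence $J(v')\ge J(v)\ge J_{T_v}(v')$. This forces $T_{v'}=T_v$.

**Step 2: creating singularities.** For a ball $B\Subset O$, let $U_B$ be the set of $T\in\mathcal G$ that do not vanish on $B$. It is relatively open in $\mathcal G$.

Suppose that $T\in\mathcal G$, that $u\in M(T)$ is smooth in $B$, and that $\partial_\nu b(x_0)\ne0$ at a mirror point $x_0\in B$. We claim that $T$ belongs to the relative boundary $\partial U_B$. Since $T=T_u$ vanishes on $B$, it suffices to approximate $T$ by elements of $U_B$.

Let $x^1,\dots,x^\kappa$ be the $G$-orbit of $x_0$. Insert the dipole of Lemma 4 at $x_0$, and its images under $G$ at the other points. This gives $u_\ell\in\mathcal A$; in Setting II, property 3 preserves the constraint. We have
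$$T_\ell:=T_{u_\ell}=T+\sum_{j=1}^\kappa(\delta_{x^j_+}-\delta_{x^j_-}),\qquad m(T_\ell)\le J(u_\ell)<m(T)+16\pi\kappa\ell.\tag{9}$$
Here $x^j_\pm$ are the endpoints of a segment of length $2\ell$ centred at $x^j$.

Choose $v_\ell\in M(T_\ell)$ with $J(v_\ell)=m_0(T_\ell)$. By (8), $T_{v_\ell}\in\mathcal G$. As $\ell\to0$ we have $T_\ell\to T$, and upper semicontinuity gives
$$8\pi\|T_{v_\ell}-T_\ell\|=(m-m_0)(T_\ell)\to0.$$
Hence $S_\ell:=T-T_{v_\ell}\to0$. It remains to show that $T_{v_\ell}\in U_B$ for small $\ell$.

Fix $\rho>0$ such that the closed balls $\overline B_\rho(x^j)$ are disjoint and each lies in a $G$-image of $B$. Take $\ell$ so small that $\|S_\ell\|+2\ell\le\rho$, and suppose that $T_{v_\ell}$ vanishes on $B$. By symmetry, $S_\ell$ vanishes on every image of $B$.

Let $\zeta$ be a test function with $|\nabla\zeta|\le1$ and $|\zeta|\le\|S_\ell\|$. Define $\tilde\zeta=\zeta$ outside the balls $B_\rho(x^j)$, and $\tilde\zeta(x^j_\pm)=\pm\ell$. This function is $1$-Lipschitz on its domain, so it extends to a $1$-Lipschitz test function. Since $S_\ell(\tilde\zeta)=S_\ell(\zeta)$, Lemma 5(b) gives
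$$\|T_\ell-T_{v_\ell}\|\ge\|S_\ell\|+2\kappa\ell .$$
Therefore
$$m(T_\ell)\ge J_T(v_\ell)+16\pi\kappa\ell\ge m(T)+16\pi\kappa\ell,$$
contradicting (9). The claim follows.

**Step 3: conclusion.** Each $\partial U_B$ is nowhere dense in $\mathcal G$. By Baire's theorem there is $T\in\mathcal G$ with $8\pi\|T-T_{u_*}\|<\varepsilon$ that avoids $\partial U_B$ for all balls $B$ with rational centre and radius. Any $u\in M(T)$ satisfies (7), and $J(u)\le J_T(u_*)<J(u_*)+\varepsilon$. ∎

**Proof of Theorem B.** Apply Proposition 7 in Setting II with $G=\{1,\sigma\}$ and $\varepsilon<\varepsilon_0$. Here $O=\Omega$. By Lemma 3, $u$ solves (1). By (3), symmetry and Lemma 1(a), it is smooth off $\Sigma_1$.

At a regular point of $\Sigma_1$, (3) would give $|\partial_2b|\ge\tau/8$, contradicting (7). Hence $\operatorname{Sing}u=\Sigma_1$. Closeness to $u_*$ follows from (2). ∎

**Theorem 8.** *In Setting I there are solutions $u_i\in\mathcal A$ of (1) such that $u_i\to u_*$ in $H^1$ and, for every mirror $\Pi$,*
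$$\int_{(\Pi\cap\Omega)\setminus\operatorname{Sing}u_i}|\partial_\nu q_*|\,d\mathcal H^2\to0 .$$

*Proof.* Take $u_i$ from Proposition 7 with $\varepsilon=1/i$. By Lemma 3 and (2), these maps solve (1) and converge to $u_*$ in $H^1$. The equation then gives $\Delta q_i\to\Delta q_*$ in $L^1$.

Let $y$ be a component of $b_i-b_*$, and let $\Omega'=\Omega\cap\{x\cdot\nu>0\}$. Then $y\in H_0^1(\Omega')$. Testing $\Delta y$ with $y/\sqrt{y^2+s^2}$ gives
$$\int_{\Omega'}\frac{s^2|\nabla y|^2}{(y^2+s^2)^{3/2}}\le\|\Delta y\|_{L^1}.$$
Above a compact subset of $(\Pi\cap\Omega)\setminus\operatorname{Sing}u_i$, substitute $x\cdot\nu=st$ and let $s\to0$. We use Fatou's lemma and the identity $\int_0^\infty\alpha^2(1+\alpha^2t^2)^{-3/2}dt=|\alpha|$. Exhausting by compact subsets, we obtain
$$\int_{(\Pi\cap\Omega)\setminus\operatorname{Sing}u_i}|\partial_\nu y|\,d\mathcal H^2\le\|\Delta y\|_{L^1}\to0 .$$
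By (7), $\partial_\nu b_i=0$ a.e. on the domain of integration. By parity, $|\partial_\nu b_*|=|\partial_\nu q_*|$ on $\Pi$. This proves the theorem. ∎

**Proof of Theorem A.** Let $G$ be generated by the reflections in the planes of $\Sigma_N$. By Lemma 2 we are in Setting I, and $|\partial_\nu q_*|\ge\tau/4$ on every mirror. Apply Theorem 8. ∎

## 5. Proof of Theorem C

We work in Setting II with $G=O(2)$. The maps in $\mathcal A$ have the form
$$q=(\cos\psi,\sin\psi\,e_\theta),\qquad\psi=\psi(r,x_3)\in[0,\pi],\qquad|\nabla q|^2=|\nabla\psi|^2+\frac{\sin^2\psi}{r^2}.$$
For a.e. $x_3$, finite energy implies that $\int|\partial_r\cos\psi|\,dr$ and $\int\sin^2\psi\,dr/r$ are finite. So $\psi(0+,x_3)$ exists and equals $0$ or $\pi$. Let $I(u)\subset(-1,1)$ be the set where it equals $\pi$.

For measurable $I\subset[-\delta,\delta]$ define
$$J^I(u)=J(u)+8\pi\,|I\,\triangle\,I(u)| .$$
Let $s(x_3)=1$ on $I$ and $s(x_3)=-1$ elsewhere. Integrating the cross term in $r$ shows that
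$$J^I(u)=\mathrm{const}+\int_\Omega W+(\partial_3\psi)^2+\Big(\partial_r\psi+s\,\frac{\sin\psi}r\Big)^2dx,\tag{10}$$
where the constant depends only on $I$ and the boundary values. Hence $J^I$ is weakly lower semicontinuous and has a minimizer $u\in\mathcal A$.

If $|q'-q|\le1$, then $I(u')=I(u)$. So $u$ is an $L^\infty$-local minimizer. Also $J(u)\le J^I(u_*)\le J(u_*)+16\pi\delta$.

Fix $\delta<1$ with $16\pi\delta<\varepsilon_0$. By Lemmas 3 and 1(a), $u$ solves (1), is smooth off the axis, and satisfies
$$4cr\le\psi\le\pi-4cr,\qquad c=\tau/32.\tag{11}$$

### 5.1 Regularity where $s$ is locally constant

**Lemma 9.** *If $s=1$ near $a\in(-1,1)$, then $u$ is smooth near $(0,0,a)$ and $\psi(0,a)=\pi$. If $s=-1$ near $a$, the same holds with $\psi(0,a)=0$.*

*Proof.* Replacing $\psi$ by $\pi-\psi$ reduces the second case to the first. So let $s=1$ on $[a-\ell,a+\ell]\subset(-1,1)$, and put
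$$Z=\{0<r<r_0,\ |x_3-a|<\ell\}$$
for small $r_0$. With $\varphi$ fixed, write $V(x,\psi)$ for $W$. On $Z$ the integrand of (10) is
$$L(x,\psi,p)=|p|^2+2p_r\frac{\sin\psi}r+\frac{\sin^2\psi}{r^2}+V(x,\psi).$$
Its Euler expression is
$$\mathcal E[\psi]=L_\psi-\operatorname{div}L_p=-2Q[\psi]+V_\psi,\qquad Q[\psi]=\Delta\psi-\frac{\sin\psi\cos\psi}{r^2}.$$

We have $|V_\psi(x,\cdot)|\le C|D\varphi(x)|$ and $D\varphi\in L^{12}$. Interior estimates for $\mathcal E[\psi]=0$, on balls of radius comparable to $r$, give $|\nabla\psi|\le C/r$. Therefore $|\Delta\varphi|\le C/r$. A second interior estimate gives $|D\varphi|\le Cr^{-1/4}\|D\varphi\|_{12}+C$. Thus
$$|V_\psi(x,\cdot)|\le Cr^{-1/4}\quad\text{on }Z.\tag{12}$$

*Barriers.* Let $k=\pi/(2\ell)$. For $0\le t\le t_0\le c/(2k^2)$ put
$$h=t\cos^2\big(k(x_3-a)\big),\qquad\vartheta=2\arctan\Big(cr+\frac hr\Big),\qquad\psi_t=\vartheta+r^{3/2}.$$
With $\rho^2=r^2+(h+cr^2)^2$, differentiation gives
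$$Q[\vartheta]=\frac{2r}{\rho^2}\Big(h''+\frac{2(h+cr^2)(4ch-h'^2)}{\rho^2}\Big),\qquad\partial_r\vartheta+\frac{\sin\vartheta}r=\frac{4cr^2}{\rho^2}.\tag{13}$$
Since $h''\ge-2k^2h$ and $h'^2\le2ch$, we get
$$Q[\vartheta]\ge4r\Big(2c\frac{h^2}{\rho^4}-k^2\frac h{\rho^2}\Big)\ge-\frac{k^4}{2c}\,r .$$
Now $\Delta r^{3/2}=\frac94r^{-1/2}$, and the function $\sin\psi\cos\psi$ is $1$-Lipschitz. Therefore
$$Q[\psi_t]\ge\tfrac54r^{-1/2}-\frac{k^4}{2c}\,r .$$
By (12), we can fix $r_0\le c^2$ so small that $\overline Z\subset\Omega$ and $\mathcal E[\psi_t]<0$ on $Z$. We then require also that $2t_0<cr_0^2$.

With these choices, $0<\psi_t<\pi$ and $\partial_t\psi_t>0$ on $Z$. By (11), we have $\psi_0<\psi$ on $Z$ and $\psi_{t_0}<\psi$ on $\partial Z\cap\{r>0\}$. Finally,
$$|\nabla\psi_t|+\frac{\sin\psi_t}r\le C\Big(r^{-1/2}+\frac h{r^2+h^2}\Big)\in L^2(Z).$$
So replacing $\psi$ by $\psi^+=\max(\psi,\psi_{t_0})$ on $Z$ gives an admissible competitor.

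*Comparison.* We use the classical field argument of Weierstrass. Write $L[\psi]=L(x,\psi,\nabla\psi)$. Define a locally Lipschitz function $t(x)\in(0,t_0]$ by
$$\psi_{t(x)}(x)=\psi^-(x):=\min(\psi,\psi_{t_0})(x),$$
and set
$$X(x)=\int_{t(x)}^{t_0}L_p(x,\psi_t,\nabla\psi_t)\,\partial_t\psi_t\,dt .$$
Convexity in $p$ gives
$$L[\psi^-]\ge\big(L[\psi_t]+\partial_t\psi_t\,L_p\cdot\nabla t(x)\big)\big|_{t=t(x)}.$$
Moreover,
$$\partial_tL[\psi_t]=\mathcal E[\psi_t]\,\partial_t\psi_t+\operatorname{div}(L_p\,\partial_t\psi_t).$$
Combining these two relations, we find that a.e. in $Z$
$$L[\psi^+]-L[\psi]=L[\psi_{t_0}]-L[\psi^-]\le\operatorname{div}X+\int_{t(x)}^{t_0}\mathcal E[\psi_t]\,\partial_t\psi_t\,dt .$$

Integrate over $Z\cap\{r>\epsilon\}$. The field $X$ vanishes near the boundary of this set, except on $r=\epsilon$. By the second formula in (13), $X\cdot e_r$ is bounded, so the boundary term is $O(\epsilon)$. As $\epsilon\to0$, the integral of the left side has a nonnegative limit, by minimality. Since $\mathcal E[\psi_t]<0$, this forces $t(x)\equiv t_0$.

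Thus $\psi\ge\psi_{t_0}$ on $Z$. Consequently $\psi(x)\to\pi$ as $x\to(0,0,a)$, and Lemma 1(b) applies. ∎

### 5.2 The choice of $I$

We may assume $K\ne\emptyset$, since otherwise $u_*$ is the required solution.

*Outside $K$.* Call the components of $(-1,1)\setminus K$ *gaps*. Two gaps are *adjacent* if they share an endpoint, which is then an isolated point of $K$. The adjacency graph is a union of paths. Colour each path alternately black and white; this leaves one free choice per path.

The two outer gaps lie on the same path only if $K$ is finite. In that case they get the same colour, because $K$ has even cardinality. So we can always make both outer gaps white.

Let $K'$ be the set of points of $K$ that lie neither in $\overline{\operatorname{int}K}$ nor in the closure of the set of isolated points. Every open interval meeting $K'$ contains infinitely many inner gaps that are adjacent to no other gap. Enumerate the rational intervals meeting $K'$. In each, pick two such gaps not picked before, and give them opposite colours.

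Every point of $K\setminus\overline{\operatorname{int}K}$ now lies in the closure of the black set and in the closure of the white set.

*Inside $K$.* Choose a measurable set $I_0\subset\operatorname{int}K$ with the following property. Every open interval in $\operatorname{int}K$ contains intervals $A$ of arbitrarily small half-length $\ell$ with $|A\setminus I_0|<\ell^7$, and also such intervals with $|A\cap I_0|<\ell^7$.

Such a set exists by Baire's theorem. For a given rational interval and a given bound $\ell<1/j$, each requirement is open and dense in the complete metric space of measurable subsets of $\operatorname{int}K$ with distance $|E\triangle E'|$.

Let $I$ be the union of $I_0$ and the black gaps. Then $I\subset[-\delta,\delta]$. Let $u$ minimize $J^I$.

### 5.3 The singular set

Identify the axis with $(-1,1)$. Lemma 9 gives $\operatorname{Sing}u\subset K$. It also gives $q_0=-1$ on black gaps and $q_0=1$ on white gaps. Hence
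$$K\setminus\overline{\operatorname{int}K}\subset\operatorname{Sing}u.$$

Suppose that $u$ is smooth near a point of $\operatorname{int}K$. On the axis near this point, $\psi$ is identically $0$ or identically $\pi$. By the choice of $I_0$, there are nearby intervals $A$ of arbitrarily small half-length $\ell$ such that
$$|A\cap(I\triangle I(u))|>2\ell-\ell^7 .$$
Apply Lemma 4 along $A$ with $\Pi=\{x_2=0\}$. Its hypothesis holds by (11).

Here $n=(\sin\psi\cos\theta,\sin\psi\sin\theta,\cos\psi)$. The normalized coordinate in the proof of Lemma 4 is $w=-ye^{-i\theta}$, where $y=\tan(\psi/2)$ if $\psi=0$ on $A$, and $y=\cot(\psi/2)$ if $\psi=\pi$ on $A$. Therefore
$$\tilde w=-(y+h\chi/r)e^{-i\theta}.$$
This shows that $\tilde u\in\mathcal A$ and $I(\tilde u)=I(u)\triangle A$. With $c'>0$ independent of $\ell$, we obtain
$$J^I(\tilde u)-J^I(u)\le16\pi\ell-c'\ell^6-8\pi(2\ell-2\ell^7)<0$$
for small $\ell$. This contradicts minimality.

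So $\operatorname{int}K\subset\operatorname{Sing}u$. Since the singular set is closed, $\operatorname{Sing}u=K$. ∎

Finally, $R_0R$ is represented by the purely imaginary quaternion $\cos\psi\,e_3-\sin\psi\,e_r$. It therefore takes values in $\mathcal S$, as claimed in the introduction.
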